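\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ball}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Limit theorems for the nonlinear capacity of Wiener sausages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $p$-capacity of the Wiener sausage in $\R^d$ for all $1<p\le d-2$. We prove a strong law of large numbers, with growth $t/(\log t)^{p-1}$ when $d=p+2$, and we find the exact order of the variance. The central limit theorem holds if and only if $d\ge 2p+1$, and it then follows from a strong approximation by Brownian motion. On the line $d=2p+1$ the variance is of order $t\log t$. For $p=2$ this gives the orders of the variance and the Gaussian limits conjectured by van den Berg, Bolthausen and den Hollander. The proofs use moment estimates for the defect of additivity of the capacity, obtained from Wolff potentials.

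\medskip
\noindent\textbf{AMS Classification 2020.} 60F15, 60F05, 60J65, 31C45.
\end{abstract}

\section{Introduction}

Let $(B_t,\,t\in\R)$ be a two-sided Brownian motion in $\R^d$, and write $\ball(x,r)$ for the closed ball. For $1<p<d$, the $p$-capacity of a compact set $A$ is
\begin{equation}\label{cap}
\cp(A)=\inf\Big\{\int|\nabla u|^p\,dx:\ u\in C_c^\infty(\R^d),\ u\ge1\text{ on }A\Big\}.
\end{equation}
To a set of times $I$ we attach the Wiener sausage $S(I)=\bigcup_{s\in I}\ball(B_s,1)$, and we put
\[
X(I)=\cp(S(I)),\qquad X_t=X([0,t]),\qquad V(t)=\Var X_t .
\]
If $p>d-2$, the natural normalization comes from scaling alone: $t^{-(d-p)/2}X_t$ converges in law to the capacity of the path $B([0,1])$. We therefore assume throughout that
\[
d\ge4,\qquad 1<p\le d-2 .
\]

For $p=2$, (\ref{cap}) is the Newtonian capacity. The following results are known; see \cite{BBH} for (\ref{A1}), and Asselah, Schapira and Sousi \cite{ASSw} for (\ref{A2}) and (\ref{A3}).

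\medskip
\noindent\textbf{Theorem A.} \emph{Let $p=2$. There are constants $\kappa_d\in(0,\infty)$ such that, as $t\to\infty$,}
\begin{align}
X_t/t&\to\kappa_d\quad\text{a.s.}, && d\ge5,\label{A1}\\
(\log t)X_t/t&\to\kappa_4\quad\text{a.s.}, && d=4,\label{A2}\\
V(t)&=O\big((\log\log t)^9\,t^2/(\log t)^4\big), && d=4.\label{A3}
\end{align}

Van den Berg, Bolthausen and den Hollander \cite[Section 1.1]{BBH} conjecture that $V(t)$ grows like $t^2/(\log t)^4$, $t\log t$ and $t$ for $d=4$, $d=5$ and $d\ge6$ respectively, with Gaussian fluctuations exactly when $d\ge5$. For the range of a random walk, the corresponding theorems are in \cite{ASS4}, \cite{Sch} and \cite{ASSd}, and laws of the iterated logarithm are in \cite{DO}. These works use the description of Newtonian capacity by hitting probabilities and Green functions. No such description is available when $p\ne2$, and we know of no earlier limit theorem in that case.

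This paper treats all exponents. The first result is the law of large numbers. Its main case is $d=p+2$.

\begin{theorem}\label{T1}
There is $\kappa=\kappa(d,p)\in(0,\infty)$ such that, almost surely and in every $L^k$, $k<\infty$,
\[
\frac{X_t}{t}\to\kappa\quad\text{if }d>p+2,\qquad\qquad
\frac{(\log t)^{p-1}}{t}\,X_t\to\kappa\quad\text{if }d=p+2 .
\]
\end{theorem}

The fluctuations have a second critical line, $d=2p+1$.

\begin{theorem}\label{T2}
As $t\to\infty$,
\[
V(t)\asymp
\begin{cases}
t, & d>2p+1,\\
t\log t, & d=2p+1,\\
t^{(3p-d)/(p-1)}, & p+2<d<2p+1,\\
t^2/(\log t)^{2p}, & d=p+2 .
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{T3}
In {\rm(i)} and {\rm(ii)}, $\beta$ is a one-dimensional Brownian motion defined on an extension of the probability space.

{\rm(i)} If $d>2p+1$, then $V(t)/t\to\sigma^2\in(0,\infty)$ and, almost surely,
\[
X_t=\E X_t+\beta(\sigma^2t)+o(t^{1/2}).
\]

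{\rm(ii)} If $d=2p+1$, then almost surely, for every $\delta>0$,
\[
X_t=\E X_t+\beta(V(t))+o\big(t^{1/2}(\log t)^{1/4+\delta}\big).
\]

{\rm(iii)} If $d<2p+1$, then $(X_t-\E X_t)/\sqrt{V(t)}$ is tight as $t\to\infty$. Every limit in law along a subsequence has mean $0$ and variance $1$, and is not Gaussian.
\end{theorem}

\begin{corollary}\label{C1}
The variable $(X_t-\E X_t)/\sqrt{V(t)}$ is asymptotically standard normal if and only if $d\ge2p+1$. In that case
\[
\limsup_{t\to\infty}\frac{X_t-\E X_t}{\sqrt{2V(t)\log\log t}}=1\qquad\text{a.s.}
\]
\end{corollary}

All four regimes occur in every dimension $d\ge4$. Taking $p=2$ gives the orders and the Gaussian limits conjectured in \cite{BBH}, and removes the factor $(\log\log t)^9$ from (\ref{A3}). We do not prove that $V(t)/(t\log t)$ converges in case (ii), or that the limit law in case (iii) is unique.

The proofs rest on three estimates:

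(a) moment bounds of the right order for the cross term
\[
\chi(A,A')=\cp(A)+\cp(A')-\cp(A\cup A')\ge0
\]
of two parts of the sausage;

(b) a series law for capacities, which gives both the constant in Theorem \ref{T1} and the lower bounds in Theorem \ref{T2};

(c) a bound on the dependence of $X_t$ on the endpoint $B_t$.

\noindent The dyadic decomposition into cross terms is due to Le Gall \cite{LG88}, who used it for the volume of the sausage. Its use in all $L^k$ to reach a strong approximation follows Cs\'aki and Hu \cite{CH}, who obtained the error term of (ii) for the volume in $\R^3$. The blocking in Section 6 is in the spirit of Bass and Kumagai \cite{BK}.

Section 2 contains the deterministic estimates, and Section 3 proves (a). Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6.

We write $q=p/(p-1)$, so that $(p-1)(q-1)=1$. For a random variable $\xi$, $\norm{\xi}_k$ is its $L^k$-norm and $\bar\xi=\xi-\E\xi$. Constants $c,C>0$ may change from line to line. They depend on $d$ and $p$, and on $k$ and $\eps$ when these appear. An estimate containing $k$ or $\eps$ holds for all $k\ge1$ and all $\eps>0$. Let $L(t)=\log(2+t)$ if $d=p+2$, and $L(t)=1$ otherwise. Put
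\[
b=\max\Big\{\frac14,\ \frac{3p-d}{2(p-1)}\Big\},\qquad m(t)=\frac{t}{L(t)^{p-1}},\qquad w(t)=\frac{t^b}{L(t)^p}.
\]
Thus $b<1/2$, $b=1/2$ or $b>1/2$ according as $d>2p+1$, $d=2p+1$ or $d<2p+1$. Also $b\le1$, with equality exactly when $d=p+2$.

\section{Capacities and potentials}

We recall some standard facts from \cite{AH,HKM}. Capacity is monotone, subadditive and invariant under isometries, and $\cp(rA)=r^{d-p}\cp(A)$. In (\ref{cap}) one may use any continuous function in the completion of $C_c^\infty$ for the norm $\|\nabla u\|_{L^p}$.

Call a compact set \emph{thick} if it is a union of closed unit balls. A thick set $A$ has a continuous capacitary potential $u=u_A$. It takes values in $[0,1]$, equals $1$ on $A$, vanishes at infinity, and has $\int|\nabla u|^p=\cp(A)$. It is $p$-superharmonic, and $e_A=-\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ is a nonnegative measure carried by $A$. Let $\phi\ge0$ be Lipschitz with compact support. Testing the equation against $(1-u)\phi^p$ and $u\phi^p$ gives the Caccioppoli inequalities
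\begin{equation}\label{cacc}
\int\phi^p|\nabla u|^p\le p^p\int|\nabla\phi|^p,\qquad
\int\phi^p|\nabla u|^p\le p^p\int u^p|\nabla\phi|^p\quad\text{if }\phi=0\text{ on }A.
\end{equation}

The Wolff potential of a measure $\mu$ is
\[
\mathbf W\mu(x)=\int_0^\infty\Big(\frac{\mu(\ball(x,r))}{r^{d-p}}\Big)^{q-1}\frac{dr}{r}.
\]
We use two classical results. The estimate of Kilpel\"ainen and Mal\'y \cite{KM} gives $u_A\le C\,\mathbf We_A$. Wolff's inequality \cite{HW} states that $\int(|\cdot|^{1-d}*\mu)^q\,dx\le C\int\mathbf W\mu\,d\mu$. Since $|\phi|\le C|\cdot|^{1-d}*|\nabla\phi|$ for $\phi\in C_c^\infty$, it implies, for $\mu$ carried by $A$,
\begin{equation}\label{wolff}
\cp(A)\ge c\,\mu(A)^p\Big(\int\mathbf W\mu\,d\mu\Big)^{1-p}.
\end{equation}

\begin{lemma}\label{L:pot}
If $A$ is thick and $x\notin A$, then
\[
u_A(x)\le C\int_{\dist(x,A)}^\infty\Big(\frac{\cp(A\cap\ball(x,r))}{r^{d-p}}\Big)^{q-1}\frac{dr}{r}
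\le C_0\Big(\frac{\cp(A)}{\dist(x,A)^{d-p}}\Big)^{q-1}.
\]
\end{lemma}

\begin{proof}
Let $F$ be compact, and let $\phi\ge0$ be Lipschitz with compact support and at least $1$ on $A\cap F$. By H\"older's inequality and (\ref{cacc}),
\[
e_A(F)\le\int\phi^p\,de_A\le p\int\phi^{p-1}|\nabla u_A|^{p-1}|\nabla\phi|\le p^p\int|\nabla\phi|^p .
\]
So $e_A(F)\le p^p\cp(A\cap F)$. Insert this in $u_A\le C\,\mathbf We_A$.
\end{proof}

The next lemma is a form of Gr\"otzsch's law for condensers in series.

\begin{lemma}\label{L:series}
Let $A_1,\dots,A_N$ and $\Omega$ be thick, and suppose that $\Omega$ contains the $\rho$-neighbourhood of every $A_i$. Suppose also that
\[
C_0\big(\rho^{p-d}\max_i\cp(A_i)\big)^{q-1}\le\eta<1 .
\]
Then for $0\le\lambda\le1$,
\[
\cp\Big(\bigcup_iA_i\Big)\le\lambda^p\cp(\Omega)+\Big(\frac{1-\lambda}{1-\eta}\Big)^p\sum_i\cp(A_i).
\]
\end{lemma}

\begin{proof}
The function $\lambda u_\Omega+\frac{1-\lambda}{1-\eta}\max_i(u_{A_i}-\eta)_+$ equals $1$ on $\bigcup_iA_i$. Its first term is constant on $\Omega$, and its second term vanishes off $\Omega$ by Lemma \ref{L:pot}. So the energies of the two terms add. Finally, the energy of a maximum is at most the sum of the energies.
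\end{proof}

From now on, the letters $r$ and $R$ in sums and in the side lengths of cubes denote elements of $\{1,2,4,\dots\}$. An \emph{$r$-cube} is a closed cube of the grid $r\mathbb Z^d$, and $n_r(E)$ is the number of $r$-cubes meeting $E$. Put $\psi(s)=\min\{1,(2-s)_+\}$.

For a compact set $E$ and an integer $n\ge1$, use the test function $n^{-1}\sum_{r<2^n}\psi(\dist(\cdot,E)/r)$. The gradients of its terms have a.e.\ disjoint supports, so
\begin{equation}\label{logcut}
\cp\big(E+\ball(0,1)\big)\le Cn^{-p}\sum_{r<2^n}r^{d-p}\,n_r(E).
\end{equation}

The last lemma of this section bounds the cross term by contributions from the places where the two sets come close.

\begin{lemma}\label{L:split}
Let $A,A'$ be thick and let $\Lambda\in\{1,2,4,\dots\}$. For $r\le\Lambda$, let $U_r$ be the set of points $x$ such that
\[
\dist(x,A)\le4r,\qquad \dist(x,A')\le2r\ \text{ if }r<\Lambda,\qquad \dist(x,A\cup A')\ge r\ \text{ if }r\ge2 .
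\]
Let $\nu_r$ be the largest cardinality of an $r/4$-separated subset of $U_r$. Put $s_1=1$. For $r\ge2$, let $s_r$ be the supremum of $u_{A\cup A'}$ on the $r/2$-neighbourhood of $U_r$. Then
\[
\chi(A,A')\le C\sum_{r\le\Lambda}r^{d-p}\,\nu_r\,s_r^p .
\]
\end{lemma}

\begin{proof}
Write $u=u_{A\cup A'}$, and let $\delta,\delta'$ be the distance functions to $A,A'$. Define
\[
\rho=\max\{1,\min(\delta',\Lambda)\},\qquad \theta=\psi(\delta/\rho),\qquad \theta'=\max\{1-\theta,\,(1-\delta')_+\}.
\]
Then $\theta=1$ on $A$, $\theta'=1$ on $A'$, and $|\nabla\theta|+|\nabla\theta'|\le C/\rho$. Outside $U=\{\theta\theta'>0\}$, the pair $(\theta,\theta')$ equals $(1,0)$ or $(0,1)$. Using $\theta u$ and $\theta'u$ as test functions for $A$ and $A'$, we get
\begin{equation}\label{split}
\chi(A,A')\le C\int_U\big(|\nabla u|^p+\rho^{-p}u^p\big).
\end{equation}

Let $x\in U$ with $r\le\rho(x)<2r$. We claim that $x\in U_r$. Since $\theta>0$, we have $\delta<2\rho<4r$. If $r<\Lambda$, then $\rho<\Lambda$, so $\delta'\le\rho<2r$. If $r\ge2$, then $\delta'\ge\rho\ge2$. In that case $\theta'=1-\theta>0$, which forces $\delta>\rho\ge r$. This proves the claim.

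Cover $U_r$ by at most $\nu_r$ balls of radius $r/4$ centred in $U_r$. For $r\ge2$, the doubled balls avoid $A\cup A'$, so the second inequality of (\ref{cacc}) applies. For $r=1$ we use the first one. In both cases the integral of $|\nabla u|^p+r^{-p}u^p$ over one ball is at most $Cr^{d-p}s_r^p$. Summing over the balls and over $r$ bounds (\ref{split}) as stated.
\end{proof}

\section{Moments of the cross term}

Fix a compact time interval $I$ of length $\ell\ge1$, and let $\Gamma=B(\R)$ be the whole path. For a cube $Q$, let $Q^*$ be the concentric cube whose side is $100d$ times as long. For $r\le R$ define
\begin{align*}
M(r,R)&=\max\{n_r(\Gamma\cap Q^*):\ Q\text{ is an $R$-cube meeting }B(I)\},\\
K(R)&=\max\{\cp((\Gamma\cap Q^*)+\ball(0,1)):\ Q\text{ is an $R$-cube meeting }B(I)\}.
\end{align*}
Let $Z_r$ be the number of $r$-cubes $Q$ that meet $B(I)$ and for which $Q^*$ meets the closure of $B(\R\setminus I)$.

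\begin{lemma}\label{L:count}
We have
\begin{align}
\norm{n_r(B(I))}_k&\le C(1+\ell/r^2),\label{c1}\\
\norm{M(r,R)}_k&\le C(R/r)^2(1+\ell/R^2)^\eps,\label{c2}\\
\norm{Z_r}_k&\le C(\ell/r^2)^\eps\qquad\text{for }r\le\sqrt\ell.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{c1}), cut $I$ into intervals of length at most $r^2$. The number of $r$-cubes met during one of them has all its moments bounded.

For the other two bounds we use Kac's moment argument. Let $\mathcal U$ be a finite family of $r$-cubes, and let $H$ be the number of $Q\in\mathcal U$ for which $Q^*$ is hit by a Brownian motion with a given starting point. Ordering the hitting times and applying the strong Markov property gives, for integers $k$,
\begin{equation}\label{kac}
\E H^k\le k!\,g(\mathcal U)^k,\qquad g(\mathcal U)=C\sup_x\sum_{Q\in\mathcal U}\big(1+\dist(x,Q)/r\big)^{2-d}.
\end{equation}
If $\mathcal U$ consists of the $r$-cubes meeting a cube of side $100dR$, then $g(\mathcal U)\le C(R/r)^2$.

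Take $I=[0,\ell]$, and bound $M(r,R)^k$ by the sum of $n_r(\Gamma\cap Q^*)^k$ over the $R$-cubes $Q$ meeting $B(I)$. For the positive half of the path, apply (\ref{kac}) at the first hitting time of $Q^*$. For the negative half, use its independence from $B(I)$. This gives
\[
\E M(r,R)^k\le C(R/r)^{2k}\,\E\,\#\{Q:\ Q^*\text{ meets }B(I)\}\le C(R/r)^{2k}(1+\ell/R^2).
\]
Taking $k\ge1/\eps$ and using the monotonicity of norms proves (\ref{c2}).

Given the path on $I$, the two remaining halves are Brownian motions started from its endpoints. Hence $\norm{Z_r}_k\le C\norm{g(\mathcal U)}_k$, where $\mathcal U$ is now the family of $r$-cubes meeting $B(I)$. Grouping these cubes by their distance to $x$,
\[
g(\mathcal U)\le C\sum_{R\ge r}(r/R)^{d-2}\min\{M(r,R),\,n_r(B(I))\}.
\]
Use (\ref{c2}) for $R\le\sqrt\ell$ and (\ref{c1}) for $R>\sqrt\ell$. Since $d\ge4$, we obtain (\ref{c3}).
\end{proof}

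\begin{lemma}\label{L:order}
For $t\ge1$,
\[
c\,m(t)\le\E X_t\le\norm{X_t}_k\le C\,m(t),\qquad\qquad \norm{K(R)}_k\le C\,m(R^2)(1+\ell/R^2)^\eps .
\]
\end{lemma}

\begin{proof}
The upper bounds follow from (\ref{logcut}), (\ref{c1}) and (\ref{c2}). If $d>p+2$, take $n=1$. If $d=p+2$, take $2^{n-1}\le\sqrt t<2^n$ for $X_t$, and $2^{n-1}=R$ for $K(R)$.

For the lower bound, let $\mu=\int_0^t\mu_s\,ds$, where $\mu_s$ is the uniform probability on $\ball(B_s,1)$. If $|x-B_s|\le1$, then $\mu(\ball(x,\rho))$ is at most $\min(1,\rho^d)$ times the time spent in $\ball(B_s,\rho+2)$ during $[0,t]$. This time has $L^k$-norm at most $C\min\{(\rho+2)^2,t\}$. Therefore
\[
\E\int\mathbf W\mu\,d\mu\le Ct\Big(1+\int_1^\infty\Big(\frac{\min(\rho^2,t)}{\rho^{d-p}}\Big)^{q-1}\frac{d\rho}\rho\Big)\le C\,tL(t).
\]
Now (\ref{wolff}) and Jensen's inequality give $\E X_t\ge c\,t^p(tL(t))^{1-p}=c\,m(t)$.
\end{proof}

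We come to the main estimate.

\begin{proposition}\label{P:cross}
Let $I$ be a compact interval of length $\ell\ge1$, and let $J$ be a compact set of times disjoint from the interior of $I$. If $d=p+2$, assume in addition that $J$ is an interval of length at most $\ell$. Then
\[
\norm{\chi(S(I),S(J))}_k\le C\,w(\ell).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:split} to $A=S(I)$ and $A'=S(J)$, with $\Lambda\le\sqrt\ell<2\Lambda$. We have $\nu_r\le CZ_r$ for $r<\Lambda$, and $\nu_\Lambda\le Cn_\Lambda(B(I))$. So Lemma \ref{L:count} gives
\[
\norm{\nu_r}_k\le C(\ell/r^2)^\eps,\qquad r\le\Lambda .
\]
In particular, the term $r=1$ has norm at most $C\ell^\eps$, which is at most $Cw(\ell)$ for small $\eps$.

Let $r\ge2$. A point of the $r/2$-neighbourhood of $U_r$ lies within $6r$ of $B(I)$, and at distance at least $r/2$ from $A\cup A'$. By Lemma \ref{L:pot},
\begin{equation}\label{sr}
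s_r\le C\sum_{R\ge r}\Big(\frac{\min\{K(R),\,X(I)+X(J)\}}{R^{d-p}}\Big)^{q-1}.
\end{equation}

Suppose that $d>p+2$. Using only $K(R)$ in (\ref{sr}), Lemma \ref{L:order} gives
\[
\norm{s_r}_k\le Cr^{-(d-p-2)(q-1)}(\ell/r^2)^\eps .
\]
Since $d-p-(d-p-2)q=(3p-d)/(p-1)\le2b$, H\"older's inequality yields
\[
\norm{r^{d-p}\nu_rs_r^p}_k\le Cr^{2b}(\ell/r^2)^\eps .
\]
For $\eps<b$, the sum over $r\le\Lambda$ is at most $C\ell^b$.

Suppose that $d=p+2$. Use $K(R)$ for $R\le\Lambda$, and $X(I)+X(J)$ for $R>\Lambda$. We have $(m(R^2)/R^2)^{q-1}=1/L(R^2)$, and $1/L(R^2)\le C(\ell/R^2)^\eps/L(\ell)$ for $R\le\Lambda$. Therefore $\norm{s_r}_k\le C(\ell/r^2)^\eps/L(\ell)$. It remains to note that $\sum_{r\le\Lambda}r^2(\ell/r^2)^\eps L(\ell)^{-p}\le Cw(\ell)$ for $\eps<1$.
\end{proof}

Let $I_{j,i}=[(i-1)2^{-j}t,\ i2^{-j}t]$ and $\chi_{j,i}=\chi(S(I_{j,2i-1}),S(I_{j,2i}))$. Whenever $2^n\le t$,
\begin{equation}\label{dyadic}
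X_t=\sum_{i=1}^{2^n}X(I_{n,i})-\sum_{j=1}^n\sum_{i=1}^{2^{j-1}}\chi_{j,i}.
\end{equation}
For fixed $j$, the $\chi_{j,i}$ are independent and identically distributed, and so are the $X(I_{n,i})$. For centred i.i.d.\ variables and $k\ge2$, Rosenthal's inequality gives $\norm{\xi_1+\dots+\xi_N}_k\le C\sqrt N\norm{\xi_1}_k$. Hence
\begin{equation}\label{level}
\Big\|\sum_i\bar\chi_{j,i}\Big\|_k\le C\,2^{j/2}w(2^{-j}t).
\end{equation}
Note also that $w(t)/t$ is nonincreasing, and that
\begin{equation}\label{wratio}
w(2^{-j}t)\le Cj^p\,2^{-jb}\,w(t),\qquad j\ge1,\quad 2^j\le t.
\end{equation}

\begin{corollary}\label{C:mom}
For $t\ge2$,
\begin{equation}\label{mom}
\norm{\bar X_t}_k\le
\begin{cases}
C\sqrt t,&b<1/2,\\
C\sqrt t\,\log t,&b=1/2,\\
C\,w(t),&b>1/2 .
\end{cases}
\end{equation}
For $h\ge1$ and $N\in\{2,4,8,\dots\}$,
\begin{equation}\label{mean}
0\le N\,\E X_h-\E X_{Nh}\le CN(\log N)\,w(h).
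\end{equation}
\end{corollary}

\begin{proof}
For (\ref{mom}), take $1\le2^{-n}t<2$ in (\ref{dyadic}). The centred first sum has norm at most $C\sqrt t$, and the rest is bounded by (\ref{level}) and (\ref{wratio}). For (\ref{mean}), take expectations in (\ref{dyadic}) with $t=Nh$ and $2^n=N$, and use $2^jw(2^{-j}t)\le Nw(h)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first show that $\E X_t/m(t)$ converges. By Lemma \ref{L:order}, the limit is then positive and finite. If $d>p+2$, convergence follows from the subadditivity of $t\mapsto\E X_t$.

Let $d=p+2$, and put
\[
f(t)=\E X_t/t,\qquad F(t)=f(t)^{1-q}.
\]
Lemma \ref{L:order} says that $F(t)\asymp\log t$. We show that $F$ is almost superadditive on the logarithmic scale.

\begin{lemma}\label{L:super}
Let $d=p+2$. There is $C_1$ such that, for every integer $N\ge4$ and all $h\ge h_0(N)$,
\[
F(Nh)\ge F(h)+F(N/4)-C_1 .
\]
\end{lemma}

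\begin{proof}
Let $A_i=S([(i-1)h,ih])$ for $i\le N$, and let $\Omega$ be the closed $2\sqrt h$-neighbourhood of $B([0,Nh])$. Since $d-p=2$, scaling gives
\[
\E\cp(\Omega)=4h\,\E X_{N/4}=Nh\,f(N/4).
\]

Call $i$ good if $\cp(A_i)\le2\E X_h$. Apply Lemma \ref{L:series} to the good sets, with $\rho=\sqrt h$ and $\eta=C_02^{q-1}/F(h)$. For the other sets use subadditivity. By (\ref{mom}), each of them contributes in expectation
\[
\E[X_h;\,X_h>2\E X_h]\le\frac{2V(h)}{\E X_h}\le\frac{Ch}{(\log h)^{p+1}} .
\]
Thus for every $\lambda\in[0,1]$,
\[
f(Nh)\le\lambda^pf(N/4)+(1-\lambda)^p\frac{f(h)}{(1-\eta)^p}+\frac{C}{(\log h)^{p+1}} .
\]
The minimum of $\lambda^px+(1-\lambda)^py$ over $\lambda$ is $(x^{1-q}+y^{1-q})^{1-p}$. Moreover $(1-\eta)^qF(h)\ge F(h)-q\eta F(h)=F(h)-C$. Therefore
\[
f(Nh)\le\big(F(h)+F(N/4)-C\big)^{1-p}+C(\log h)^{-p-1}.
\]
For fixed $N$ and $h\to\infty$, the second term is smaller than the first by a factor $O((\log h)^{-2})$. Raising to the power $1-q$ gives $F(Nh)\ge F(h)+F(N/4)-C-o(1)$, with $C$ independent of $N$.
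\end{proof}

Iterating the lemma gives, for every integer $N\ge4$,
\[
\liminf_{t\to\infty}\frac{F(t)}{\log t}\ge\frac{F(N/4)-C_1}{\log N}.
\]
Since $\E X_t$ is nondecreasing, the upper limit of the right side as $N\to\infty$ equals $\limsup_{t\to\infty}F(t)/\log t$. So $F(t)/\log t$ converges, and hence so does $\E X_t/m(t)$.

In all cases, (\ref{mom}) gives $\norm{\bar X_t}_k\le Cm(t)/\log t$. This proves convergence in $L^k$. By Chebyshev's inequality and the Borel--Cantelli lemma, it also proves almost sure convergence along $t=\gamma^n$ for each $\gamma>1$. Since $X_t$ is nondecreasing, letting $\gamma\downarrow1$ completes the proof. \qed

\section{Proof of Theorem \ref{T2}}

For $I=[s,s+\ell]$, write $\Delta_I=B_{s+\ell}-B_s$. The bridge on $I$ is the process $B_{s+u}-B_s-(u/\ell)\Delta_I$, $0\le u\le\ell$. It is independent of $\Delta_I$ and of the increments outside $I$. If $I\subset[0,t]$ and $J$ is the closure of $[0,t]\setminus I$, then
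\begin{equation}\label{rest}
X_t=X(I)+X(J)-\chi(S(I),S(J)),
\end{equation}
and $X(J)$ does not depend on the bridge on $I$.

\subsection{Upper bounds}

\begin{lemma}\label{L:end}
For $t\ge1$, we have $\norm{\E[\bar X_t\mid B_t]}_2\le Cw(t)$.
\end{lemma}

\begin{proof}
Take $1\le2^{-n}t<2$ in (\ref{dyadic}), and let $\xi$ be one of its terms. It is a function of the increments on a dyadic interval $I$, and it is unchanged when $B$ is replaced by $-B$. Hence $\E[\bar\xi\mid\Delta_I]$ is a centred even function of a Gaussian vector. Its Hermite expansion contains only degrees at least $2$.

Given $\Delta_I$, the variables $\xi$ and $B_t$ are independent. Corresponding coordinates of $\Delta_I$ and $B_t$ have correlation $\sqrt{|I|/t}$. So Mehler's formula gives
\[
\norm{\E[\bar\xi\mid B_t]}_2\le\frac{|I|}{t}\norm{\bar\xi}_2 .
\]
There are $t/|I|$ terms on the level of $\xi$. Summing over the levels gives the bound $C+C\sum_{j\le n}w(2^{-j}t)$, which is at most $Cw(t)$ by (\ref{wratio}).
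\end{proof}

The upper bounds of Theorem \ref{T2} are contained in (\ref{mom}), except when $b=1/2$. In that case, let $1\le2^{-n}t<2$ and reveal the path in the following order. First reveal $B_t$. Then reveal the positions at the midpoints of the $I_{j,i}$, one at a time, for $j=0,\dots,n-1$. Finally reveal the bridges on the $I_{n,i}$, one at a time. The variance $V(t)$ is the sum of the squared $L^2$-norms of the resulting martingale increments.

The first increment has norm at most $Cw(t)$, by Lemma \ref{L:end}. Each later step reveals a function $\zeta$ of the bridge on an interval $I$. At that moment the positions at the endpoints of $I$ are known, and nothing else is known inside $I$. By (\ref{rest}) and Proposition \ref{P:cross}, the increment has norm at most
\[
\norm{\E[\bar X(I)\mid\Delta_I,\zeta]}_2+Cw(|I|).
\]
For a midpoint step, $X(I)$ is the sum of the capacities of its two halves minus a cross term. So Lemma \ref{L:end} and Proposition \ref{P:cross} bound this expression by $Cw(|I|)$. For the final steps it is bounded by a constant. Since $w(\ell)^2=\ell$, each level contributes at most $Ct$. Hence $V(t)\le Ct\log t$.

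\subsection{Lower bounds}

We use Bessel's inequality, as in Wehr and Aizenman \cite{WA}: if the $T_I$ are independent, centred and bounded by $C$, then
\begin{equation}\label{bessel}
V(t)\ge c\sum_I\Cov(X_t,T_I)^2 .
\end{equation}
We take $T_I=d\Q/d\PP-1$, where $\Q$ changes only the law of the bridge on $I$. In (\ref{rest}), the term $X(J)$ has the same law under $\PP$ and $\Q$, and $\chi\ge0$. So Proposition \ref{P:cross} gives, with $\ell=|I|$,
\begin{equation}\label{cov}
\Cov(X_t,T_I)=\E_\Q X_t-\E X_t\le\E_\Q X(I)-\E X_\ell+Cw(\ell).
\end{equation}
When $d=p+2$, we use this only for $I=[0,t]$, in which case $J$ is empty.

Suppose first that $b<1/2$. Let $\Q$ be $\PP$ conditioned on the bridge on $I$ staying in the unit ball. Then $S(I)$ lies within distance $2$ of a segment of length $|\Delta_I|$, so $\E_\Q X(I)\le C\sqrt\ell$. By Lemma \ref{L:order}, the right side of (\ref{cov}) is at most $-1$ for a large fixed $\ell$. Applying (\ref{bessel}) to $\lfloor t/\ell\rfloor$ consecutive intervals of this length gives $V(t)\ge ct$.

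For $b\ge1/2$ we need a change of measure whose density is bounded uniformly over all scales. Let $N\ge4$ be a power of $2$, and cut $I$ into consecutive intervals $I_1,\dots,I_N$ of length $h=\ell/N$. Let $\zeta_0=0,\zeta_1,\dots,\zeta_{N-1},\zeta_N=0$ be the values of the bridge at their endpoints. Let $\Q$ be the measure under which $\zeta_1,\dots,\zeta_{N-1}$ are independent and uniform in $\ball(0,\sqrt h)$, and whose density is a function of these variables only. By scaling, this density is bounded by a constant depending only on $N$ and $d$.

\begin{lemma}\label{L:tilt}
Let $b\ge1/2$. One can choose $N$ and $\ell_0$ so that the right side of {\rm(\ref{cov})} is at most $-w(\ell)$ for all $\ell\ge\ell_0$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $N$.

\emph{The pieces.} Under $\Q$, we have $\Delta_{I_i}=\zeta_i-\zeta_{i-1}+\Delta_I/N$. The difference $\zeta_i-\zeta_{i-1}$ has a density bounded by $Ch^{-d/2}$ and supported in $\ball(0,2\sqrt h)$. The vector $\Delta_I/N$ is independent of it and Gaussian, with covariance $(h/N)\mathrm{Id}$. Hence the $\Q$-density of $\Delta_{I_i}$ is at most $C$ times its $\PP$-density. The bridge on $I_i$ keeps its law and remains independent of $\Delta_{I_i}$.

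So the increments on $I_i$ have, under $\Q$, a density with respect to Wiener measure that is bounded by $C$ and depends only on $\Delta_{I_i}$. Lemma \ref{L:end} now gives
\begin{equation}\label{q1}
\E_\Q X(I_i)\le\E X_h+Cw(h).
\end{equation}
Call $i$ good if $X(I_i)\le2\E X_h$. By Theorem \ref{T1} and the bound on the density, $X(I_i)/\E X_h\to1$ in $\Q$-probability as $h\to\infty$. So for large $h$,
\begin{equation}\label{q2}
\E_\Q[X(I_i);\ i\text{ good}]\ge c\,m(h).
\end{equation}

\emph{The enclosing set.} Let $\Omega$ be the closed $2\sqrt h$-neighbourhood of $B(I)$, and put $D=1+h^{-1/2}\max_i\operatorname{diam}B(I_i)$. The bound on the density gives $\E_\Q D^k\le CN$ for every $k$. Under $\Q$, the set $\Omega$ lies within distance $3D\sqrt h$ of a segment of length $|\Delta_I|$. Covering by balls,
\[
\cp(\Omega)\le C\big(1+|\Delta_I|/\sqrt h\big)\big(D\sqrt h\big)^{d-p}.
\]
Since $\E_\Q|\Delta_I|^2=dNh$, H\"older's inequality with $k$ large gives
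\begin{equation}\label{q3}
\E_\Q\cp(\Omega)\le CN^{3/4}h^{(d-p)/2}.
\end{equation}

\emph{The gain.} Put $y=(m(h)h^{-(d-p)/2})^{q-1}$. Then $y\to0$ as $h\to\infty$, and $y\,m(h)=w(h)$ because $b\ge1/2$. Lemma \ref{L:series} applies to the good sausages $S(I_i)$ with $\rho=\sqrt h$ and $\eta=Cy$. Take
\[
\lambda=aN^{(q-1)/4}y,
\]
where $a>0$ is a small constant. For $N$ large, and then $h$ large, we have $2\eta\le\lambda\le1$. This implies $((1-\lambda)/(1-\eta))^p\le1-\lambda/2$. Using subadditivity for the other sausages,
\[
X(I)\le\sum_{i=1}^NX(I_i)+\lambda^p\cp(\Omega)-\frac\lambda2\sum_{i\text{ good}}X(I_i).
\]
By (\ref{q3}), $\lambda^p\E_\Q\cp(\Omega)\le Ca^{p-1}\lambda Nm(h)$. Fix $a$ so small that this is at most half of the lower bound that (\ref{q2}) gives for the expectation of the subtracted term. Together with (\ref{q1}),
\[
\E_\Q X(I)\le N\,\E X_h+CNw(h)-cN^{1+(q-1)/4}w(h).
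\]
By (\ref{mean}) and $w(\ell)\le Nw(h)$, the right side of (\ref{cov}) is at most
\[
\big(C\log N-cN^{(q-1)/4}\big)Nw(h).
\]
For $N$ large, this is at most $-Nw(h)\le-w(\ell)$.
\end{proof}

If $b>1/2$, apply (\ref{bessel}) with the single interval $I=[0,t]$. This gives $V(t)\ge c\,w(t)^2$.

If $b=1/2$, use all the intervals $[(i-1)N^{-j}t,\ iN^{-j}t]\subset[0,t]$ of length at least $\ell_0$. Their vectors $(\zeta_1,\dots,\zeta_{N-1})$ are independent, as in L\'evy's construction of Brownian motion. Each level $j$ contributes at least $ct$ to (\ref{bessel}), and there are at least $c\log t$ levels. Hence $V(t)\ge ct\log t$, and Theorem \ref{T2} is proved. \qed

\section{Proof of Theorem \ref{T3}}

\subsection{The Gaussian cases}

Let $b\le1/2$, so that $w(t)=t^b$. Cut each interval $[2^n,2^{n+1}]$, $n\ge0$, into $2^{k_n}$ blocks of length $h_n=2^{n-k_n}$, where
\[
k_n=\min\{n,\ \lceil10\log_2(n+1)\rceil\}.
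\]
Add the block $[0,1]$, and let $0=t_0<t_1<\cdots$ be the endpoints of all the blocks. Put
\[
Y_i=\bar X([t_{i-1},t_i]),\qquad \Sigma_i=Y_1+\dots+Y_i,\qquad v_i=\Var\Sigma_i .
\]
The $Y_i$ are independent. Below, $n$ is large, $2^n\le t<2^{n+1}$, and $i=i(t)$ is defined by $t_i\le t<t_{i+1}$.

\medskip
\emph{Step 1: the endpoints of the blocks.} Write $[0,t_i]$ as the union of $[0,1]$, the intervals $[2^j,2^{j+1}]$ with $j<n$, and dyadic subintervals of $[2^n,2^{n+1}]$ of distinct lengths. Each of these is a union of blocks, and each length occurs at most three times.

Joining these intervals from left to right produces cross terms of total $L^k$-norm at most $C2^{nb}$, by Proposition \ref{P:cross}. Splitting one of them, of length $\ell$, into blocks takes at most $k_n$ levels of (\ref{dyadic}). By (\ref{level}), the centred cross terms so produced have norm at most $Ck_n2^{k_n(1/2-b)}\ell^b$. Summing over the intervals,
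\begin{equation}\label{s1}
\norm{\bar X_{t_i}-\Sigma_i}_k\le C2^{n/2}e_n,\qquad
e_n=\begin{cases}\log n,&b=1/2,\\ n^{-2},&b<1/2.\end{cases}
\end{equation}
There are $O(n^{10})$ endpoints for each $n$. Taking $k$ large, the Borel--Cantelli lemma gives, for every $\delta>0$,
\begin{equation}\label{s1as}
\bar X_{t_i}-\Sigma_i=o(2^{n/2}e_nn^\delta)\qquad\text{a.s.}
\end{equation}

\emph{Step 2: inside the blocks.} Let $I=[s,s+\ell]\subset[2^n,2^{n+1}]$ be a dyadic interval with $\ell\ge1$. Then
\[
\bar X_{s+\ell}-\bar X_s=\bar X(I)-\bar\chi(S(I),S([0,s])),
\]
which has $L^4$-norm at most $Cn\sqrt\ell$. The maximum of its absolute value over the $2^n/\ell$ such intervals has $L^4$-norm at most $Cn(2^n\ell)^{1/4}$.

The interval $[t_i,\lfloor t\rfloor]$ is a union of dyadic intervals of distinct lengths at most $h_n$. Also $0\le X_t-X_{\lfloor t\rfloor}\le X([\lfloor t\rfloor,\lfloor t\rfloor+1])$. Therefore
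\begin{equation}\label{s2}
\Big\|\sup_{2^n\le t<2^{n+1}}|\bar X_t-\bar X_{t_{i(t)}}|\Big\|_4\le Cn(2^nh_n)^{1/4}\le C2^{n/2}n^{-3/2}.
\end{equation}
By the Borel--Cantelli lemma, this supremum is $O(2^{n/2}/n)$ almost surely.

\medskip
\emph{Step 3: the embedding.} Skorokhod's theorem gives, on an extension of the probability space, a Brownian motion $\beta$ and times $\tau_j$ with $\Sigma_j=\beta(\tau_j)$. The increments $\tau_j-\tau_{j-1}$ are independent, with mean $\E Y_j^2$ and second moment at most $C\,\E Y_j^4$. By (\ref{mom}),
\[
\sum_{j:\ t_j\le2^{n+1}}\E Y_j^4\le C\,4^nn^{-6}.
\]
Kolmogorov's inequality and the Borel--Cantelli lemma give $\tau_i-v_i=O(2^nn^{-2})$ almost surely.

We also use a standard consequence of the reflection principle. If $1\le T_n/a_n\le n^C$, then almost surely
\begin{equation}\label{incr}
\sup\{|\beta(s)-\beta(s')|:\ s,s'\le T_n,\ |s-s'|\le a_n\}=O\big(\sqrt{a_n\log n}\big).
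\end{equation}

\emph{Step 4: the clock.} By (\ref{s1}) and (\ref{s2}),
\begin{equation}\label{clock}
\big|\sqrt{V(t)}-\sqrt{v_i}\big|\le C2^{n/2}(e_n+n^{-3/2}).
\end{equation}

Let $b=1/2$. Since $V(t)\le C2^nn$, it follows that $|\tau_i-V(t)|=O(2^nn^{1/2}\log n)$ almost surely. By (\ref{incr}),
\[
\Sigma_i-\beta(V(t))=O(2^{n/2}n^{1/4}\log n)\qquad\text{a.s.}
\]
With (\ref{s1as}) and Step 2, this proves (ii).

Let $b<1/2$. Proposition \ref{P:cross} gives $|\sqrt{V(2s)}-\sqrt{2V(s)}|\le Cs^b$ for $s\ge1$. Hence there is $\sigma\ge0$ such that
\[
2^{-j}V(2^j)=\sigma^2+O(2^{-j(1/2-b)}).
\]
All block lengths are powers of $2$, and $t-t_i\le h_n$. Therefore $v_i=\sigma^2t+O(2^nn^{-2})$. By (\ref{clock}), $V(t)/t\to\sigma^2$, and $\sigma>0$ by Theorem \ref{T2}. Now (\ref{incr}) gives $\Sigma_i-\beta(\sigma^2t)=o(2^{n/2})$ almost surely. With (\ref{s1as}) and Step 2, this proves (i).

\subsection{The non-Gaussian case}

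Let $b>1/2$. By (\ref{mom}) and Theorem \ref{T2}, the variables $\bar X_t/\sqrt{V(t)}$ are bounded in $L^4$. So they are tight, and every limit $\xi$ has mean $0$ and variance $1$. We show that the upper tail of $\xi$ is lighter than Gaussian. The one-sided use of the dyadic decomposition goes back to Le Gall \cite{LG94}.

Take $1\le2^{-n}t<2$ in (\ref{dyadic}). The centred first sum has $L^2$-norm $O(\sqrt t)=o(w(t))$, so it does not affect the limit. It remains to consider
\[
G_t=-\frac1{w(t)}\sum_{j=1}^n\sum_{i=1}^{2^{j-1}}\bar\chi_{j,i}.
\]

Fix $\gamma\in(1/b,2)$. If $Y$ is centred, $Y\le a$ and $\E Y^2\le a^2$, then for $\theta>0$,
\[
\log\E e^{\theta Y}\le\min(\theta a,\theta^2a^2)\le(\theta a)^\gamma .
\]
Since $\chi_{j,i}\ge0$, this applies to $Y=-\bar\chi_{j,i}$ with $a=Cw(2^{-j}t)$. Use independence within each level, and H\"older's inequality across the levels with weights $\alpha_j=1/(2j^2)$. By (\ref{wratio}),
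\[
\log\E e^{\theta G_t}\le C\sum_{j=1}^n\alpha_j2^j\Big(\frac{\theta\,w(2^{-j}t)}{\alpha_jw(t)}\Big)^\gamma
\le C\theta^\gamma\sum_{j\ge1}j^C2^{j(1-b\gamma)}\le C\theta^\gamma .
\]
Since $V(t)\asymp w(t)^2$, Fatou's lemma gives $\log\E e^{\theta\xi}\le C\theta^\gamma$ for all $\theta>0$. As $\gamma<2$, the variable $\xi$ cannot be standard normal. This proves (iii). \qed

\medskip
\noindent\emph{Proof of Corollary \ref{C1}.} By Theorem \ref{T2}, the error terms in (i) and (ii) are $o(\sqrt{V(t)})$. Together with (iii), this gives the first assertion. Next, $|\sqrt{V(t)}-\sqrt{V(s)}|\le C$ whenever $|t-s|\le1$, so the gaps in the range of $V$ near a value $v$ are $O(\sqrt v)$. The oscillation of $\beta$ over such a gap is almost surely $o(\sqrt v)$. The second assertion therefore follows from the law of the iterated logarithm for $\beta$, since $\log\log V(t)\sim\log\log t$. \qed

\begin{thebibliography}{99}

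\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}. Springer, 1996.

\bibitem{ASSd} A. Asselah, B. Schapira and P. Sousi, Capacity of the range of random walk on $\mathbb Z^d$. \emph{Trans. Amer. Math. Soc.} 370 (2018), 7627--7645.

\bibitem{ASS4} A. Asselah, B. Schapira and P. Sousi, Capacity of the range of random walk on $\mathbb Z^4$. \emph{Ann. Probab.} 47 (2019), 1447--1497.

\bibitem{ASSw} A. Asselah, B. Schapira and P. Sousi, Strong law of large numbers for the capacity of the Wiener sausage in dimension four. \emph{Probab. Theory Related Fields} 173 (2019); arXiv:1611.04576.

\bibitem{BK} R.~F. Bass and T. Kumagai, Laws of the iterated logarithm for the range of random walks in two and three dimensions. \emph{Ann. Probab.} 30 (2002), 1369--1396.

\bibitem{BBH} M. van den Berg, E. Bolthausen and F. den Hollander, Large deviations for the capacity of the Wiener sausage. arXiv:2612.27033 (2026).

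\bibitem{CH} E. Cs\'aki and Y. Hu, Strong approximations of three-dimensional Wiener sausages. \emph{Acta Math. Hungar.} 114 (2007), 205--226.

\bibitem{DO} A. Dembo and I. Okada, Capacity of the range of random walk: the law of the iterated logarithm. arXiv:2208.02184.

\bibitem{HW} L.~I. Hedberg and T.~H. Wolff, Thin sets in nonlinear potential theory. \emph{Ann. Inst. Fourier} 33 (1983), no.~4, 161--187.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}. Oxford University Press, 1993.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.} 172 (1994), 137--161.

\bibitem{LG88} J.-F. Le Gall, Fluctuation results for the Wiener sausage. \emph{Ann. Probab.} 16 (1988), 991--1018.

\bibitem{LG94} J.-F. Le Gall, Exponential moments for the renormalized self-intersection local time of planar Brownian motion. \emph{S\'eminaire de Probabilit\'es XXVIII}, Springer, 1994, 172--180.

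\bibitem{Sch} B. Schapira, Capacity of the range in dimension 5. \emph{Ann. Probab.} 48 (2020), 2988--3040.

\bibitem{WA} J. Wehr and M. Aizenman, Fluctuations of extensive functions of quenched random couplings. \emph{J. Statist. Phys.} 60 (1990), 287--306.

\end{thebibliography}

\end{document}
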